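\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\newcommand{\bigO}{\mathcal{O}}

\title{A short proof of the asymptotic expansion of\\ matrix valued orthogonal polynomials on $[-1,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dea\~no, Kuijlaars and Rom\'an found the full large degree expansion of matrix valued orthogonal polynomials whose weight is a Jacobi factor times an analytic matrix that may be singular at the endpoints. We give a short proof of their theorem, without a Riemann--Hilbert problem, lenses or parametrices. The polynomial is written exactly as a combination of two consecutive diagonal Jacobi polynomials with analytic matrix coefficients. These coefficients are found from one Neumann series, and the first correction term from Liouville's theorem. The same representation gives the asymptotics on the interval, at the endpoints, and of the recurrence coefficients.
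\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

We study orthogonal polynomials of large degree for the $r\times r$ weight matrix
\begin{equation}\label{W}
W(x)=(1-x)^\alpha(1+x)^\beta H(x),\qquad -1<x<1,\quad \alpha,\beta>-1,
\end{equation}
under the following hypothesis.

\begin{assumption}\label{ass}
The function $H:[-1,1]\to\mathbb C^{r\times r}$ is real analytic on the closed interval, and Hermitian positive definite on the open interval.
\end{assumption}

The matrices $H(\pm1)$ may be singular. The monic matrix valued orthogonal polynomial (MVOP) $P_n(x)=x^nI+\cdots$ and its squared norm $\mathcal H_n$ are uniquely determined by
\begin{equation}\label{orth}
\int_{-1}^1P_n(x)W(x)\,x^k\,dx=\delta_{k,n}\,\mathcal H_n,\qquad k=0,\dots,n.
\end{equation}

The leading behavior of $P_n$ away from the interval goes back to Aptekarev and Nikishin \cite{AN}; see also \cite{Ko}. The full expansion is due to Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV} for $r=1$, and to Dea\~no, Kuijlaars and Rom\'an \cite{DKR} for general $r$. (The additional condition $H(\pm1)\neq0$ of \cite{DKR} plays no role here.) The proof in \cite{DKR}, which is the only one we know, applies the Deift--Zhou method \cite{DZ} to a Riemann--Hilbert problem of size $2r\times2r$. It opens a lens, builds a global parametrix and two Bessel parametrices, matches them, and expands the solution of the remaining problem. The recent extension to several intervals by Lahiry \cite{La} also uses steepest descent.

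Our starting point is that $W=E\omega E^*$, where $\omega$ is a diagonal matrix of classical Jacobi weights and $E$ is analytic and invertible near the \emph{closed} interval. The Jacobi polynomials $p_n$ for $\omega$ thus already have the right behavior at both endpoints, and we look for $P_n$ in the form
\[
(F_0\,p_n+F_1\,p_{n-1})E^{-1},
\]
with $F_0,F_1$ analytic near $[-1,1]$. Whether this is a polynomial, and whether it is orthogonal, can both be tested on one ellipse around the interval. The two tests together form a linear equation whose operator is the identity plus $\bigO(1/n)$.

Several ideas here have precedents. Comparison with an explicitly solvable weight is the method of Bernstein and Szeg\H{o} \cite[Chapter XII]{Sz}, and the form of our ansatz recalls Christoffel's formula \cite[\S2.5]{Sz}. Nuttall \cite{Nu} obtained strong asymptotics from an integral equation for the function of the second kind. Mart\'inez-Finkelshtein, McLaughlin and Saff \cite{MMS} represented orthogonal polynomials for analytic weights on the circle by a Neumann series. Conway and Deift \cite{CD} avoided a local parametrix by a comparison with the Legendre problem, and Piorkowski \cite{Pi} avoided it by a priori estimates. The function $\Theta$ below is a global version of the unitary quotients that \cite{DKR} studies at each endpoint.

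The results stated below are those of \cite{DKR}; our contribution is the proof. For the main result, Theorem~\ref{outer}, we quote only the two factorization theorems needed to state it, the differential equation and the norm of the Jacobi polynomials, and Stirling's series. In particular, we prove the asymptotics of Jacobi polynomials that it requires. For the results on the interval we also quote the classical formula of Hilb type.

We write $I$ for the $r\times r$ identity matrix and $|\cdot|$ for the operator norm. Subscripts $\pm$ on a function of $z$ denote its limits on $(-1,1)$ from above and from below. Powers have their principal values. A sequence has a \emph{full expansion} if it has an asymptotic series in nonnegative integer powers of $1/n$. This property is preserved by sums, products, bounded linear maps and shifts of $n$, and also by inversion if the leading term is invertible.

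\subsection{Factorizations of the weight matrix}

Let $\varphi(z)=z+(z-1)^{1/2}(z+1)^{1/2}$. The variables $z$ and $\zeta$ are always related by
\[
z=\tfrac12(\zeta+\zeta^{-1}),\qquad\text{so that}\quad \zeta=1/\varphi(z)\quad\text{when }|\zeta|<1.
\]

\subsubsection{First factorization}
Rellich's theorem \cite{Wi} says that a Hermitian matrix which depends analytically on a real parameter can be diagonalized by an analytic unitary matrix. Thus $H=Q\diag(\lambda_1,\dots,\lambda_r)Q^*$ on $[-1,1]$, with $Q$ unitary and with $Q$ and the $\lambda_j$ real analytic. Write
\[
\lambda_j(x)=(1-x)^{n_j}(1+x)^{m_j}h_j(x),\qquad \alpha_j=\alpha+n_j,\qquad\beta_j=\beta+m_j,
\]
with integers $n_j,m_j\ge0$ and $h_j>0$ on $[-1,1]$. We put $\vec\alpha=\diag(\alpha_j)$ and $\vec\beta=\diag(\beta_j)$. Then
\begin{equation}\label{E}
W=E\omega E^*,\qquad E=Q\diag\big(h_j^{1/2}\big),\qquad \omega(x)=\diag\big((1-x)^{\alpha_j}(1+x)^{\beta_j}\big).
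\end{equation}
Fix $\rho_0\in(0,1)$ so that $E(z)$ is analytic and invertible for $\rho_0<|\zeta|<1/\rho_0$.

\subsubsection{Second factorization}
By the Wiener--Masani theorem \cite{WM,EJL}, an integrable, a.e.\ positive definite matrix function on the unit circle whose $\log\det$ is integrable equals $GG^*$ a.e., where $G$ has entries in the Hardy space $H^2$ and $\det G$ is outer. The factor $G$ is unique up to a constant unitary matrix on the right. Let $G$ be such a factor of $\zeta\mapsto H(z)$. The scalar function
\[
d_{a,b}(\zeta)=2^{-(a+b)/2}(1-\zeta)^a(1+\zeta)^b
\]
satisfies $|d_{a,b}(\zeta)|^2=(1-z)^a(1+z)^b$ on the unit circle. The matrix Szeg\H{o} functions of $W$ and of $\omega$ are
\[
D(z)=d_{\alpha,\beta}(\zeta)\,G(\zeta),\qquad d(\zeta)=\diag\big(d_{\alpha_j,\beta_j}(\zeta)\big),\qquad|\zeta|<1.
\]
The function $D$ is analytic and invertible in $\overline{\mathbb C}\setminus[-1,1]$, and it is the one constructed in \cite{DKR}.

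\subsubsection{The quotient of the two factorizations}

\begin{lemma}\label{theta}
The function
\begin{equation}\label{Theta}
\Theta(\zeta)=D(z)^{-1}E(z)\,d(\zeta),\qquad\rho_0<|\zeta|<1,
\end{equation}
continues analytically to the annulus $\rho_0<|\zeta|<1/\rho_0$, where it satisfies $\Theta(\bar\zeta)^*=\Theta(1/\zeta)^{-1}$. In particular, it is unitary on the unit circle.
\end{lemma}

The proof is in Section~\ref{sec:theta}. The endpoint matrices of \cite{DKR} are, in our notation,
\[
V(z)=E(z)\diag\big((z-1)^{\alpha_j/2}(z+1)^{\beta_j/2}\big),\qquad
\widehat V(z)=E(z)\diag\big((1-z)^{\alpha_j/2}(-1-z)^{\beta_j/2}\big).
\]
Since $z\mp1=(1\mp\zeta)^2/(2\zeta)$, we have
\begin{equation}\label{DV}
D^{-1}V=\Theta(\zeta)\,\zeta^{-(\vec\alpha+\vec\beta)/2},\qquad D^{-1}\widehat V=\Theta(\zeta)\,(-\zeta)^{-(\vec\alpha+\vec\beta)/2}.
\end{equation}
Hence the limits
\[
U_1=\lim_{z\to1}D(z)^{-1}V(z)=\Theta(1),\qquad U_{-1}=\lim_{z\to-1}D(z)^{-1}\widehat V(z)=\Theta(-1)
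\]
exist and are unitary. We abbreviate
\[
K_1=U_1\diag(4\alpha_j^2-1)\,U_1^{-1},\qquad K_{-1}=U_{-1}\diag(4\beta_j^2-1)\,U_{-1}^{-1}.
\]

\subsection{Asymptotics in the exterior region}

The main result is \cite[Theorem 1.8]{DKR}.

\begin{theorem}\label{outer}
Under Assumption~\ref{ass} there are analytic functions $\Pi_k$ on $\overline{\mathbb C}\setminus[-1,1]$ such that, as $n\to\infty$,
\begin{equation}\label{expansion}
\frac{2^nP_n(z)}{\varphi(z)^n}\sim\frac{\varphi(z)^{1/2}}{\sqrt2\,(z^2-1)^{1/4}}\,D(\infty)\left[I+\sum_{k=1}^\infty\frac{\Pi_k(z)}{n^k}\right]D(z)^{-1},
\end{equation}
uniformly on compact subsets of $\overline{\mathbb C}\setminus[-1,1]$. Moreover,
\begin{equation}\label{Pi1}
\Pi_1(z)=-\frac{K_1}{8(\varphi(z)-1)}+\frac{K_{-1}}{8(\varphi(z)+1)}.
\end{equation}
\end{theorem}

In terms of $\zeta$, the scalar prefactor in \eqref{expansion} is $(1-\zeta^2)^{-1/2}$. The proof is in Section~\ref{sec:outer}.

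\subsection{Asymptotics on the interval and near the endpoints}

Let $A=\varphi^{1/2}D^{-1}V$, and let $J_{\vec\alpha}=\diag(J_{\alpha_j})$, where $J_\nu$ is the Bessel function of the first kind. The next statement contains \cite[Theorems 1.10, 1.11 and 1.13]{DKR}.

\begin{theorem}\label{inner}
Let Assumption~\ref{ass} hold, let $\varepsilon>0$, and write $x=\cos\theta$.
\begin{enumerate}
\item[\rm(a)] Uniformly for $0<\theta\le\pi-\varepsilon$,
\begin{multline*}
2^nP_n(x)\sqrt{W(x)}=\sqrt{\frac{\pi n\theta}{\sin\theta}}\,D(\infty)
\begin{pmatrix}\frac{A_+(x)+A_-(x)}2&\frac{A_+(x)-A_-(x)}{2i}\end{pmatrix}\\
\times\big(I_{2r}+\bigO(n^{-1})\big)
\begin{pmatrix}J_{\vec\alpha}(n\theta)\\ J_{\vec\alpha}'(n\theta)\end{pmatrix}Q(x)^*.
\end{multline*}
\item[\rm(b)] Uniformly for $\varepsilon\le\theta\le\pi-\varepsilon$,
\[
2^nP_n(x)=\frac{D(\infty)}{\sqrt{2\sin\theta}}\sum_\pm e^{\pm i\left((n+\frac12)\theta-\frac\pi4\right)}D_\pm(x)^{-1}+\bigO(n^{-1}).
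\]
If $W$ is real and $D(\infty)$ is chosen positive definite, then the two terms of the sum are complex conjugates.
\item[\rm(c)] Let $c_j=2^{\beta_j-\alpha_j}h_j(1)$. For $t>0$,
\[
\lim_{n\to\infty}\frac{2^n}{\sqrt{\pi n}}\,P_n\big(\cos\tfrac tn\big)\,Q\big(\cos\tfrac tn\big)\diag\big(c_j^{1/2}n^{-\alpha_j}\big)=D(\infty)\,U_1\diag\big(t^{-\alpha_j}J_{\alpha_j}(t)\big).
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:inner}. The endpoint $-1$ is covered by applying the theorem to $W(-x)$.

\subsection{Asymptotics of recurrence coefficients}

Define $B_n$ and $C_n$ by $xP_n=P_{n+1}+B_nP_n+C_nP_{n-1}$.

\begin{theorem}\label{rec}
Under Assumption~\ref{ass} there are full expansions $B_n\sim\sum_{k\ge2}\mathcal B_kn^{-k}$ and $C_n\sim\frac14I+\sum_{k\ge2}\mathcal C_kn^{-k}$, with
\[
\mathcal B_2=\tfrac1{16}D(\infty)(K_{-1}-K_1)D(\infty)^{-1},\qquad
\mathcal C_2=-\tfrac1{32}D(\infty)(K_{-1}+K_1)D(\infty)^{-1}.
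\]
\end{theorem}

This is \cite[Theorem 1.14]{DKR}, with the value of $\mathcal C_2$ added. It is proved in Section~\ref{sec:rec}.

\section{An example}

As a check on the constants, take the Gegenbauer weight of \cite[\S2.2]{DKR}, for which $\alpha=\beta=\nu-\frac12$ with $\nu>0$, and
\[
H(x)=\begin{pmatrix}2(\nu+1)x^2+2\nu&\sqrt2(2\nu+1)x\\ \sqrt2(2\nu+1)x&\nu x^2+\nu+1\end{pmatrix},\qquad
G(\zeta)=\zeta\begin{pmatrix}\sqrt{2(\nu+1)}\,z&\sqrt{2\nu}\\ \sqrt{\nu+1}&\sqrt\nu\,z\end{pmatrix}.
\]
Here $\vec\alpha=\vec\beta=\diag(\nu-\frac12,\nu+\frac32)$. The second column of $U_{\pm1}$ spans the kernel of $G(\pm1)$, so
\[
K_{\pm1}=4\begin{pmatrix}\nu(\nu+1)&\mp2\sqrt{\nu(\nu+1)}\\ \mp2\sqrt{\nu(\nu+1)}&\nu(\nu+1)+2\end{pmatrix}.
\]
Theorem~\ref{rec} then gives
\[
\mathcal B_2=\begin{pmatrix}0&\sqrt2(\nu+1)\\ \nu/\sqrt2&0\end{pmatrix},\qquad
\mathcal C_2=-\frac14\begin{pmatrix}\nu(\nu+1)&0\\0&\nu(\nu+1)+2\end{pmatrix}.
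\]
Both agree with the expansions of the exact recurrence coefficients recorded in \cite[\S2.2]{DKR}.

\section{Comparison with Jacobi polynomials}

\subsection{Proof of Lemma~\ref{theta}}\label{sec:theta}

\begin{proof}
We have $\Theta=G^{-1}M$, where $M(\zeta)=E(z)\diag(d_{n_j,m_j}(\zeta))$ is analytic in the whole annulus and invertible there except possibly at $\pm1$. On the unit circle $MM^*=H=GG^*$ a.e. Hence $G$ is bounded in the disk, and the radial limits of $\Theta$ are unitary a.e.

Let $\ell=\sum_j(n_j+m_j)$. On the circle we have $|\det G|=|\det M|\ge c|1-\zeta^2|^\ell$ for some $c>0$. Since $\det G$ is outer, also $|\det G|\ge c|1-\zeta^2|^\ell$ in the disk. By Cramer's rule, $(1-\zeta^2)^\ell\Theta$ and $(1-\zeta^2)^\ell\Theta^{-1}$ are therefore bounded as $|\zeta|\uparrow1$.

For $1<|\zeta|<1/\rho_0$ define $\Theta(\zeta)=\big(\Theta(1/\bar\zeta)^*\big)^{-1}$. Then $(1-\zeta^2)^\ell\Theta$ is analytic and bounded on both sides of the circle, and its two radial limits agree a.e.\ by unitarity. By dominated convergence its Laurent series on the two sides coincide, so it is analytic across the circle. Thus $\Theta$ has at worst poles at $\pm1$. There are none, because $\Theta$ is unitary on the rest of the circle.
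\end{proof}

\subsection{The Jacobi polynomials}

Let $p_n$ be the diagonal matrix of orthogonal polynomials of degree $n$ for $\omega$, with leading coefficient $2^nd(0)^{-1}$, and let
\begin{equation}\label{q}
q_n(z)=\frac1{2\pi}\int_{-1}^1\frac{p_n(x)\omega(x)}{z-x}\,dx .
\end{equation}
Define diagonal matrices $a_n$ and $b_n$, analytic in $|\zeta|<1$, by
\begin{equation}\label{ab}
p_n(z)=\frac{\zeta^{-n}}{\sqrt{1-\zeta^2}}\,a_n(\zeta)\,d(\zeta)^{-1},\qquad
q_n(z)=\frac{\zeta^{n+1}}{\sqrt{1-\zeta^2}}\,b_n(\zeta)\,d(\zeta).
\end{equation}
Note that $a_n(0)=I$. Finally, put
\[
\psi(\zeta)=-\frac{\zeta}{8(1-\zeta)}\diag(4\alpha_j^2-1)+\frac{\zeta}{8(1+\zeta)}\diag(4\beta_j^2-1).
\]

\begin{lemma}\label{jacobi}
The sequences $a_n$ and $b_n$ have full expansions with analytic coefficients, locally uniformly in $|\zeta|<1$. They begin with
\[
a_n(\zeta)=I+\frac{\psi(\zeta)}n+\bigO(n^{-2}),\qquad b_n(\zeta)=I+\frac{\psi(1/\zeta)}n+\bigO(n^{-2}).
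\]
\end{lemma}

\begin{proof}
We treat one diagonal entry, and in this proof we write $\alpha,\beta$ for $\alpha_j,\beta_j$. Let $n\ge1$, $\sigma=\frac12(\alpha+\beta+1)$ and $N=n+\sigma$. The norm and leading coefficient of the Jacobi polynomials \cite[(4.3.3), (4.21.6)]{Sz} give, after use of the duplication formula,
\[
\gamma_n:=\frac1\pi\int_{-1}^1p_n^2\,\omega\,dx=\frac{\Gamma(n+1)\Gamma(n+\alpha+1)\Gamma(n+\beta+1)\Gamma(n+\alpha+\beta+1)}{\Gamma(N)\,\Gamma(N+\frac12)^2\,\Gamma(N+1)} .
\]
By Stirling's series $\gamma_n$ has a full expansion, which begins with
\begin{equation}\label{gamma}
\gamma_n=1+\frac{2\alpha^2+2\beta^2-1}{4n}+\bigO(n^{-2})=1+\frac{\psi(\infty)}n+\bigO(n^{-2}).
\end{equation}

We first show that $a_n$ and $b_n$ are locally bounded, uniformly in $n$. The function $a_n$ is a polynomial times $(1-\zeta)^{\alpha+1/2}(1+\zeta)^{\beta+1/2}$, so it lies in $H^2$. Its squared norm is $\frac2\pi\int p_n^2\omega\,dx=2\gamma_n$, which is bounded. For $b_n$ we insert the Chebyshev series $\frac1{z-x}=\frac{2\zeta}{1-\zeta^2}\big(1+2\sum_{k\ge1}T_k(x)\zeta^k\big)$ into \eqref{q}. By orthogonality,
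\[
b_n(\zeta)=\frac{2}{\pi\sqrt{1-\zeta^2}\,d(\zeta)}\sum_{k=0}^\infty\zeta^k\int_{-1}^1T_{n+k}\,p_n\,\omega\,dx .
\]
The integrals are bounded uniformly in $n$ and $k$, by Cauchy--Schwarz. We also read off that $b_n(0)=\gamma_n$.

Both $y=p_n$ and $y=(z-1)^{-\alpha}(z+1)^{-\beta}q_n$ solve Jacobi's differential equation \cite[\S4.61]{Sz}. Its normal form \cite[(4.24.2)]{Sz}, written in the variable $\zeta$, says that $u=\zeta^{-\sigma}\sqrt{1-\zeta^2}\,d(\zeta)\,y$ satisfies
\[
\vartheta^2u=(N^2+v)u,\qquad \vartheta=\zeta\frac{d}{d\zeta},\qquad
v(\zeta)=\frac{(\alpha^2-\frac14)\zeta}{(1-\zeta)^2}-\frac{(\beta^2-\frac14)\zeta}{(1+\zeta)^2}.
\]
Our two solutions are $u=\zeta^{-N}a_n$ and $u=\zeta^Nb_n$. Hence $2N\vartheta a_n=\vartheta^2a_n-va_n$, and $b_n$ satisfies the same equation with $-N$ in place of $N$. Integrating once, we get
\[
a_n=1+\frac{La_n}{2N},\qquad b_n=\gamma_n-\frac{Lb_n}{2N},\qquad\text{where}\quad
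(Ly)(\zeta)=\zeta y'(\zeta)-\int_0^\zeta v(s)y(s)\,\frac{ds}s .
\]
The operator $L$ does not depend on $n$. By Cauchy's estimates it preserves locally bounded families of analytic functions in the disk. Iterating $m$ times, we obtain locally uniformly
\[
a_n=\sum_{k<m}\frac{L^k1}{(2N)^k}+\bigO(n^{-m}),\qquad b_n=\gamma_n\sum_{k<m}\frac{L^k1}{(-2N)^k}+\bigO(n^{-m}).
\]
This gives the full expansions. The first terms follow from $L1=2\psi$, from \eqref{gamma}, and from the identity $\psi(\infty)-\psi(\zeta)=\psi(1/\zeta)$.
\end{proof}

\subsection{An exact formula for $P_n$}

Fix $\rho\in(\rho_0,1)$, and let $\Sigma$ be the ellipse $|\zeta|=\rho$ in the $z$-plane, oriented counterclockwise. We use two Banach algebras of Laurent series $g=\sum_{k\in\mathbb Z}[g]_k\zeta^k$ with $r\times r$ coefficients, defined by the norms
\[
\|g\|_{\mathcal W}=\sum_k\big|[g]_k\big|\,\rho^{k},\qquad\|g\|_{\mathcal A}=\sum_k\big|[g]_k\big|\,\rho^{-|k|}.
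\]
Elements of $\mathcal W$ are functions on the circle $|\zeta|=\rho$, and $\mathcal W$ contains every function that is analytic near this circle. Elements of $\mathcal A$ are continuous on $\rho\le|\zeta|\le1/\rho$ and analytic in the interior. If $g\in\mathcal A$, then $g(\zeta)$ and $g(1/\zeta)$ have $\mathcal W$-norm at most $\|g\|_{\mathcal A}$.

Given $g\in\mathcal A$, we define $F_0$ and $F_1$ by the two equations
\begin{equation}\label{F}
F_0+\zeta F_1=(g\Theta)(\zeta),\qquad F_0+\zeta^{-1}F_1=(g\Theta)(1/\zeta).
\end{equation}
Thus $F_1=\big((g\Theta)(\zeta)-(g\Theta)(1/\zeta)\big)/(\zeta-\zeta^{-1})$, whose singularities at $\zeta=\pm1$ are removable. Both $F_0$ and $F_1$ are invariant under $\zeta\mapsto1/\zeta$. So they are functions of $z$, analytic inside $\Sigma$ and continuous up to $\Sigma$. The maps $g\mapsto F_0$ and $g\mapsto F_1$ are linear and bounded from $\mathcal A$ to $\mathcal W$. For $n\ge1$ we define $X,Y\in\mathcal W$ by
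\begin{equation}\label{XY}
X=(F_0\,a_n+\zeta F_1\,a_{n-1})\,\Theta(\zeta)^{-1},\qquad
Y=(F_0\,b_n+\zeta^{-1}F_1\,b_{n-1})\,\Theta(1/\zeta)^{-1}.
\end{equation}

\begin{lemma}\label{exact}
Suppose that
\begin{equation}\label{cond}
[X]_0=I,\qquad [X]_k=[Y]_k=0\quad\text{for all }k<0,
\end{equation}
so that $X$ and $Y$ extend analytically to $|\zeta|<\rho$. Then
\begin{align}
2^nP_n(z)E(z)&=D(\infty)\big(F_0(z)p_n(z)+F_1(z)p_{n-1}(z)\big)&&\text{inside }\Sigma,\label{in}\\
(2\zeta)^nP_n(z)&=(1-\zeta^2)^{-1/2}D(\infty)X(\zeta)D(z)^{-1}&&\text{for }|\zeta|\le\rho,\label{out}\\
\mathcal H_n&=\pi4^{-n}D(\infty)Y(0)D(\infty)^*.\label{norm}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
\Phi(z)=(F_0p_n+F_1p_{n-1})(z)\,E(z)^{-1},\qquad\Psi(z)=(F_0q_n+F_1q_{n-1})(z)\,E(\bar z)^*.
\]
Lemma~\ref{theta} gives $d(\zeta)^{-1}E(z)^{-1}=\Theta(\zeta)^{-1}D(z)^{-1}$ and $d(\zeta)E(\bar z)^*=\Theta(1/\zeta)^{-1}D(\bar z)^*$. Together with \eqref{ab}, this shows that on $\Sigma$
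\begin{equation}\label{PhiPsi}
\Phi(z)=\frac{\zeta^{-n}}{\sqrt{1-\zeta^2}}\,X(\zeta)D(z)^{-1},\qquad
\Psi(z)=\frac{\zeta^{n+1}}{\sqrt{1-\zeta^2}}\,Y(\zeta)D(\bar z)^*.
\end{equation}
By \eqref{cond}, the right-hand sides are analytic outside $\Sigma$ and continuous up to $\Sigma$.

The function $\Phi$ is analytic inside $\Sigma$, so by Morera's theorem it extends to an entire function. At infinity this function is $(2z)^n\big(D(\infty)^{-1}+\bigO(1/z)\big)$. Hence $2^{-n}D(\infty)\Phi$ is a monic polynomial of degree $n$.

Next, insert \eqref{q} into the definition of $\Psi$ and apply Fubini's theorem and Cauchy's formula. For $k\ge0$ we get, using \eqref{E},
\[
\frac1{2\pi i}\oint_\Sigma\Psi(z)z^k\,dz=\frac1{2\pi}\int_{-1}^1(F_0p_n+F_1p_{n-1})\,\omega E^*\,x^k\,dx=\frac1{2\pi}\int_{-1}^1\Phi\,W\,x^k\,dx.
\]
On the left we may replace $\Psi$ by its continuation \eqref{PhiPsi}, which is $(2z)^{-n-1}\big(Y(0)D(\infty)^*+\bigO(1/z)\big)$ at infinity. The left side is therefore $0$ for $k<n$, and $2^{-n-1}Y(0)D(\infty)^*$ for $k=n$. Comparing with \eqref{orth}, we find $P_n=2^{-n}D(\infty)\Phi$, and the three formulas follow.
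\end{proof}

\subsection{The Neumann series}

\begin{lemma}\label{neumann}
For all large $n$ there is $g_n\in\mathcal A$ whose associated functions $X_n,Y_n$ satisfy \eqref{cond}. The sequence $g_n$ has a full expansion in $\mathcal A$, and $X_n$ and $Y_n$ have full expansions in $\mathcal W$. All three have leading term $I$.
\end{lemma}

\begin{proof}
Define a linear operator $\mathcal T_n$ on $\mathcal A$ by
\[
\mathcal T_ng=\sum_{k\le0}[X]_k\,\zeta^k+\sum_{k>0}[Y]_{-k}\,\zeta^k .
\]
Then $\|\mathcal T_ng\|_{\mathcal A}\le\|X\|_{\mathcal W}+\|Y\|_{\mathcal W}$, and \eqref{cond} is the equation $\mathcal T_ng=I$.

The expansions of Lemma~\ref{jacobi} hold uniformly on a circle of radius larger than $\rho$, and hence in $\mathcal W$. By \eqref{XY}, the operators $g\mapsto X$, $g\mapsto Y$ and $\mathcal T_n$ therefore have full expansions in operator norm. Their leading terms are obtained on replacing $a_n,a_{n-1},b_n,b_{n-1}$ by $I$. By \eqref{F} this turns $X$ into $g(\zeta)$ and $Y$ into $g(1/\zeta)$, so it turns $\mathcal T_n$ into the identity. Thus $\mathcal T_n=\mathrm{Id}+\bigO(1/n)$. For large $n$ the Neumann series inverts $\mathcal T_n$, and $\mathcal T_n^{-1}$ has a full expansion. We take $g_n=\mathcal T_n^{-1}I$.
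\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{outer}}\label{sec:outer}

\begin{proof}
Write $g^{(k)}$, $X^{(k)}$, $Y^{(k)}$ for the coefficients of $n^{-k}$ in the expansions of Lemma~\ref{neumann}. The series $X_n$ and $Y_n$ contain no negative powers of $\zeta$, so neither do $X^{(k)}$ and $Y^{(k)}$, and the two expansions hold uniformly on $|\zeta|\le\rho$. Also $X^{(k)}(0)=0$ for $k\ge1$.

Now \eqref{out} gives \eqref{expansion} for $|\zeta|\le\rho$, with $\Pi_k(z)=X^{(k)}(\zeta)$. We may take $\rho$ as close to $1$ as we like, and the coefficients of an asymptotic series are unique. So each $\Pi_k$ is analytic in $\overline{\mathbb C}\setminus[-1,1]$, and \eqref{expansion} holds uniformly on compact subsets.

To find $\Pi_1$, consider the function
\[
R=g^{(1)}+\Theta\,\psi\,\Theta^{-1},\qquad \rho\le|\zeta|\le1/\rho .
\]
Take the coefficient of $1/n$ in \eqref{XY}. By \eqref{F} and Lemma~\ref{jacobi}, we obtain
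\begin{equation}\label{R}
X^{(1)}(\zeta)=R(\zeta),\qquad Y^{(1)}(\zeta)=R(1/\zeta),\qquad|\zeta|=\rho.
\end{equation}
The first identity continues $R$ analytically to $|\zeta|<\rho$, with $R(0)=0$. The second continues it to $|\zeta|>1/\rho$, including infinity. In between, its only singularities are the simple poles of $\Theta\psi\Theta^{-1}$ at $\pm1$, where $\Theta(\pm1)=U_{\pm1}$. Liouville's theorem gives
\begin{equation}\label{Rexplicit}
R(\zeta)=-\frac{\zeta}{8(1-\zeta)}K_1+\frac{\zeta}{8(1+\zeta)}K_{-1},
\end{equation}
which is \eqref{Pi1}.
\end{proof}

\subsection{Proof of Theorem~\ref{inner}}\label{sec:inner}

We quote the formula of Hilb type \cite[Theorem 8.21.12]{Sz}. For $a,b>-1$, $N=n+\frac12(a+b+1)$ and $0<\theta\le\pi-\varepsilon$,
\begin{equation}\label{hilb}
\big(\sin\tfrac\theta2\big)^a\big(\cos\tfrac\theta2\big)^bP_n^{(a,b)}(\cos\theta)=\frac{\Gamma(n+a+1)}{N^a\,n!}\sqrt{\frac{\theta}{\sin\theta}}\,J_a(N\theta)+
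\begin{cases}\bigO(\theta^{1/2}n^{-3/2}),&\theta\ge1/n,\\ \bigO(\theta^{a+2}n^a),&\theta\le1/n.\end{cases}
\end{equation}

\begin{proof}
Put $s=n\theta$. We first consider one diagonal entry, with $a=\alpha_j$, $b=\beta_j$ and $\sigma=\frac12(a+b+1)$. Let $\mu(s)=s^a$ for $s\le1$ and $\mu(s)=s^{-1/2}$ for $s\ge1$. The behavior of $J_a$ at $0$ and $\infty$, and the simplicity of its positive zeros, give for some $c>0$
\begin{equation}\label{env}
J_a(s)=\bigO(\mu(s)),\qquad J_a'(s)=\bigO\big((1+s^{-1})\mu(s)\big),\qquad|J_a(s)\pm iJ_a'(s)|\ge c\,\mu(s).
\end{equation}
Both error terms in \eqref{hilb} are $\bigO(\mu(s)/n)$. The $j$th entry of $p_n$ is $2^{-(a+b)/2}\sqrt{\pi n}\,(1+\bigO(1/n))P_n^{(a,b)}$. So, for $k=0,1$, the $j$th entry of $p_{n-k}\,\omega^{1/2}$ is
\[
\sqrt{\frac{\pi n\theta}{\sin\theta}}\,\Big(J_a(s+\tau)+\bigO(\mu(s)/n)\Big),\qquad\tau=(\sigma-k)\theta .
\]
By Bessel's equation and \eqref{env}, we have $J_a''+J_a=\bigO((s^{-1}+s^{-2})\mu(s))$ between $s$ and $s+\tau$. Since $\tau^2(s^{-1}+s^{-2})=\bigO(1/n)$, variation of constants gives
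\[
J_a(s+\tau)=J_a(s)\cos\tau+J_a'(s)\sin\tau+\bigO(\mu(s)/n).
\]
Let $Z_\pm=J_{\vec\alpha}(s)\mp iJ_{\vec\alpha}'(s)$ and $\vec\sigma=\frac12(\vec\alpha+\vec\beta+I)$. The lower bound in \eqref{env} allows us to absorb the errors, and we arrive at
\begin{equation}\label{pk}
p_{n-k}\,\omega^{1/2}=\frac12\sqrt{\frac{\pi n\theta}{\sin\theta}}\,\sum_\pm\Big(e^{\mp ik\theta}e^{\pm i\vec\sigma\theta}+\bigO(1/n)\Big)Z_\pm,\qquad k=0,1.
\end{equation}

We substitute \eqref{pk} into \eqref{in}. The functions $F_0,F_1$ that belong to $g_n$ are bounded on $[-1,1]$ uniformly in $n$, by the maximum principle. By \eqref{F} and $g_n=I+\bigO(1/n)$, they satisfy $F_0+e^{\mp i\theta}F_1=\Theta(e^{\mp i\theta})+\bigO(1/n)$. By \eqref{DV} we have $A_\pm=\Theta(e^{\mp i\theta})e^{\pm i\vec\sigma\theta}$, which is unitary. Therefore
\begin{equation}\label{master}
2^nP_n\,E\,\omega^{1/2}=\frac12\sqrt{\frac{\pi n\theta}{\sin\theta}}\,D(\infty)\sum_\pm\big(A_\pm+\bigO(1/n)\big)Z_\pm ,
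\end{equation}
uniformly for $0<\theta\le\pi-\varepsilon$. The three statements are now read off from \eqref{master}.

(a) We have $E\omega^{1/2}=\sqrt W\,Q$. The $r\times2r$ matrix $S=\begin{pmatrix}\frac{A_++A_-}2&\frac{A_+-A_-}{2i}\end{pmatrix}$ satisfies $SS^*=I$, so that $S+\bigO(1/n)=S(I_{2r}+\bigO(1/n))$. Thus \eqref{master} is the stated formula.

(b) For $\theta\ge\varepsilon$ we have
\[
Z_\pm=\sqrt{\frac2{\pi s}}\,\Big(e^{\pm i(s-\pi/4)}e^{\mp i\pi\vec\alpha/2}+\bigO(1/n)\Big),\qquad
A_\pm=e^{\pm i\theta/2}D_\pm^{-1}E\,\omega^{1/2}e^{\pm i\pi\vec\alpha/2}.
\]
Insert these into \eqref{master} and cancel $E\omega^{1/2}$. If $W$ is real and $G(0)$ is positive definite, then uniqueness of the outer factor gives $G(\bar\zeta)=\overline{G(\zeta)}$, and so $D_-=\overline{D_+}$.

(c) Take $\theta=t/n$. Then $A_\pm\to U_1$ and $\frac12(Z_++Z_-)=J_{\vec\alpha}(t)$, while
\[
E\omega^{1/2}=Q\diag\big(c_j^{1/2}(t/n)^{\alpha_j}(1+o(1))\big).
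\]
The limit follows from \eqref{master}.
\end{proof}

\subsection{Proof of Theorem~\ref{rec}}\label{sec:rec}

\begin{proof}
Write $P_n(z)=z^nI+s_nz^{n-1}+\cdots$. The recurrence and \eqref{orth} give $B_n=s_n-s_{n+1}$ and $C_n=\mathcal H_n\mathcal H_{n-1}^{-1}$. The left side of \eqref{out} is $I+2s_n\zeta+\bigO(\zeta^2)$. Since $X_n(0)=I$, it follows that $2s_n-D(\infty)X_n'(0)D(\infty)^{-1}$ is independent of $n$. With \eqref{norm} we obtain
\begin{align*}
B_n&=\tfrac12D(\infty)\big(X_n'(0)-X_{n+1}'(0)\big)D(\infty)^{-1},\\
C_n&=\tfrac14D(\infty)\,Y_n(0)\,Y_{n-1}(0)^{-1}D(\infty)^{-1}.
\end{align*}
Both have full expansions by Lemma~\ref{neumann}. By \eqref{R},
\[
X_n'(0)-X_{n+1}'(0)=\frac{R'(0)}{n^2}+\bigO(n^{-3}),\qquad
Y_n(0)Y_{n-1}(0)^{-1}=I-\frac{R(\infty)}{n^2}+\bigO(n^{-3}).
\]
Finally, \eqref{Rexplicit} gives $R'(0)=\frac18(K_{-1}-K_1)$ and $R(\infty)=\frac18(K_{-1}+K_1)$.
\end{proof}

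\end{document}
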